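\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A note on dispersing particles on the line and in $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
We show that when the dispersion process of \cite{CRRS} is run with $n$ particles on the infinite line, w.h.p.\ no particle gets further than $(\frac34+o(1))n$ from the origin. More generally, on $\Z^d$ the particles stay in a ball of volume $(\frac{8d+1}{4d+2}+o(1))n$, so that the dispersion distance is $\Theta(n^{1/d})$ in every dimension.
\end{abstract}

\section{Introduction}

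The \emph{dispersion process} of Cooper, McDowell, Radzik, Rivera and Shiraga \cite{CRRS} starts with $n$ particles on one vertex of a graph. In each round, every vertex holding two or more particles \emph{topples}, sending each of them to an independent, uniformly random neighbour. The process stops once no two particles share a vertex. The \emph{dispersion distance} is then the largest distance of a particle from the starting vertex.

On the line $\Z$, it was shown in \cite{CRRS} that w.h.p.\ the dispersion distance lies between $\lfloor n/2\rfloor$ and $O(n\log n)$, and that the process lasts $O(n^3\log n)$ rounds. Frieze and Pegden \cite{FP} improved the upper bound on the distance to $cn$; the corrected version of their proof quotes $c=62$. On $\Z^d$, the number of rounds is bounded in \cite{CRRS} by $\omega n^2\log n$ for $d=2$ and by $\omega n^2$ for $d\geq3$, for any $\omega\to\infty$. Later papers treat biased steps on the line \cite{Shang} and the complete graph \cite{DMP,DMPS}. To our knowledge, the order of the dispersion distance was not known for any $d\geq2$.

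Here we bring the constant on the line down to $\frac34$, and prove a corresponding bound in all dimensions. Distances are Euclidean, and $\omega_d$ is the volume of the unit ball of $\mathbb{R}^d$.

\begin{theorem}\label{main}
Fix $d\geq1$ and $A>0$, and let
\[
\rho=\frac{4d+2}{8d+1},\qquad R=\left(\frac{n}{\rho\,\omega_d}\right)^{1/d}.
\]
There is a constant $C=C(d,A)$ for which the following holds when $n$ is large. With probability at least $1-n^{-A}$, the dispersion process on $\Z^d$ started from $n$ particles at the origin stops within $Cn^{1+2/d}$ rounds, and no particle is ever further from the origin than
\[
R+CR^{1-\frac1{d+4}}(\log n)^{3/2}.
\]
In particular, on the line the dispersion distance is w.h.p.\ at most
\[
\tfrac34n+O\big(n^{4/5}(\log n)^{3/2}\big).
\]
\end{theorem}

The particles finish on distinct sites, so the dispersion distance is always at least $(n/\omega_d)^{1/d}-\sqrt d/2$. Theorem \ref{main} thus determines it up to a factor $\rho^{-1/d}+o(1)$. Here $\rho^{-1/d}$ equals $\frac32$ for $d=1$, is less than $1.31$ for $d=2$, and tends to $1$ as $d\to\infty$. We do not claim that $\rho$ is optimal: the simulations on cycles reported in \cite{CRRS} suggest that the true constant on the line is near $0.56$.

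As in \cite{FP}, the rounds need not be synchronous. An adversary who sees the past may decide which nonempty set of the eligible vertices topples in each round. The adversary may even move only some of the particles at a vertex, provided at least two of them move.

\begin{remark}
This last freedom means that Theorem \ref{main} also covers the abelian \emph{stochastic sandpile}, in which a toppling moves exactly two particles. For that model the proof allows $\rho=\frac12+\frac1{4d}$; see Section \ref{remaining}. The single-source stochastic sandpile is conjectured to have a ball as its limit shape \cite[Conjecture 5.6]{CKSU}, and we obtain the predicted order of the radius. The closest results we know concern the critical density of the infinite system, which is at least $\frac12$ on $\Z$ \cite{PR} and lies in $(0,1)$ in every dimension (see \cite{CFT}), and the limit shape on $\Z$ under a different toppling rule \cite{BKU}.

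Our proof does not use the ordered process of \cite{FP}, which is special to the line. It takes from \cite{CRRS} the idea of counting collisions through the random walk performed by the difference of two particles. The use of the potential kernel, and the comparison with the divisible sandpile, come from work on internal aggregation \cite{LBG,LP}. Products over particles like those in Observations \ref{time} and \ref{lower} are used for the stochastic sandpile in \cite{CKSU}.
\end{remark}

\section{Proof of Theorem \ref{main}}

We first break each round into smaller pieces. A \emph{move} at $x$ selects $a\in\{2,3\}$ of the particles at $x$, and each of these takes an independent simple random walk step. To carry out a round, split the particles that are due to leave each vertex into groups of size 2 and 3, and move the groups one after another. It is therefore enough to prove the theorem, with moves in place of rounds, for any rule which chooses the next move from the past and continues as long as a move is possible.

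From now on $t$ counts moves, $X_i(t)$ is the position of particle $i$, and $\eta_t(y)$ is the number of particles at $y$. When discussing a single move we drop $t$, and use a prime for values after the move. In that setting $\E$ is conditional on the past and on the choice of move. The letter $C$, and constants implicit in $O(\cdot)$, depend only on $d$ and $A$, and $C$ may change from line to line. We assume throughout that $n$ is large.

Let $P$ be the transition operator of simple random walk on $\Z^d$, and let $\Delta=P-I$. The \emph{potential kernel} $K$ is invariant under the lattice symmetries fixing $0$ and satisfies
\[
K(0)=0,\qquad \Delta K=\delta_0,\qquad\text{and hence}\qquad K(z)=1\text{ when }|z|=1.
\]
For $d=1$ it is $K(z)=|z|$. For $d\geq2$ we have
\begin{equation}\label{asymp}
K(z)=K_*(|z|)+O(|z|^{-d}),\qquad\text{where }K_*'(s)=c_ds^{1-d}
\end{equation}
for a constant $c_d>0$; see \cite[Theorems 4.3.1 and 4.4.4]{LL}. So in every dimension the first differences of $K$ at $z$ are $O((1+|z|)^{1-d})$, and its second differences are $O((1+|z|)^{-d})$.

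The constant $\rho$ comes from the following observation, whose proof is a short calculation given in Section \ref{remaining}.

\begin{observation}\label{local}
There is a function $h:\{0,1,2,\dots\}\to[-2,2]$ with $h(0)=0$ such that $H(\eta)=\sum_yh(\eta(y))$ has the following property. For any move of $a$ particles from a site holding $a+k$ particles,
\[
\binom a2+ak+\E\big(H(\eta')-H(\eta)\big)\geq a\rho.
\]
\end{observation}

To see why this is relevant, note that such a move raises $\sum_i|X_i|^2$ by $a$ on average, and raises $\sum_{i<j}K(X_i-X_j)$ by $\binom a2+ak$ on average. For a uniformly filled ball of particles that is slowly expanding, the growth rate of the second sum divided by that of the first is the density. As $H$ is only $O(n)$, Observation \ref{local} suggests that the particles cannot keep spreading once their density is below $\rho$.

To turn this into a proof, we compare the particles with a deterministic ball of density slightly below $\rho$. We show that the difference $w$ of the two potentials is never very large, and is never very negative outside the ball. We then show that a particle moving outside the ball sees $w$ increase with each step it takes. It follows that the particle cannot take enough steps to get far.

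\bigskip

Set
\[
r=R^{1-\frac1{d+4}},\qquad \eps=\frac rR,\qquad \theta=\frac1{r^2}.
\]
Then $r^{d+4}=R^{d+3}$ and $R^{4/5}\leq r=o(R)$. We write $B=\{y\in\Z^d:|y|\leq3R\}$, so that $|B|=O(n)$.

The deterministic ball is supplied by the divisible sandpile. Levine and Peres \cite[Theorem 1.3 and Lemma 3.1]{LP} show that for each $m>0$ there are functions $u\geq0$ and $0\leq\mu\leq1$ on $\Z^d$, both vanishing outside the ball of radius $(m/\omega_d)^{1/d}+O(1)$, with $\Delta u=\mu-m\delta_0$. (For $d=1$ and $m\geq1$ this is elementary. Let $\mu=1$ on the longest interval $[-j,j]$ with $2j+1\leq m$, share the remaining mass equally between $\pm(j+1)$, and put $u(y)=\sum_x\mu(x)|y-x|-m|y|$.) We take $m=n/(\rho-\eps)$ and multiply $u$ and $\mu$ by $\rho-\eps$. This gives functions $v,\nu$ and a radius $R_0$, with $R\leq R_0\leq R+Cr$, such that
\begin{equation}\label{ball}
\begin{gathered}
v\geq0,\qquad 0\leq\nu\leq\rho-\eps,\qquad \Delta v=\nu-n\delta_0,\\
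v(y)=\nu(y)=0\quad\text{for }|y|\geq R_0.
\end{gathered}
\end{equation}
Now define
\[
w_t(y)=\sum_{i=1}^n\big(K(y-X_i(t))-K(y)\big)-v(y).
\]
Then
\begin{equation}\label{poisson}
w_0=-v\leq0\qquad\text{and}\qquad\Delta w_t=\eta_t-\nu.
\end{equation}
For any fixed configuration, $w$ is bounded, and its first differences at $y$ are $O(|y|^{-d})$ as $|y|\to\infty$ (with a constant depending on the configuration). The effect of a move on $w$ is as follows.

\begin{observation}\label{onemove}
Suppose that $a$ particles move from $x$, with steps $\xi_1,\dots,\xi_a$, and let $D=w'-w$. Then $|D(y)|\leq C(1+|y-x|)^{1-d}$ for all $y$, and
\[
D(x)=a,\qquad \E D(y)=0\ \text{ for }y\neq x,\qquad \E D(x+\xi_j)=-1\ \text{ for }1\leq j\leq a.
\]
\end{observation}
\begin{proof}
We have $D(y)=\sum_{i=1}^a\big(K(y-x-\xi_i)-K(y-x)\big)$, which gives all but the last claim. For the last, $D(x+\xi_j)=\sum_{i\neq j}K(\xi_j-\xi_i)-a$. Since $K$ is harmonic at $\xi_j$, each of the $a-1$ terms in this sum has mean $K(\xi_j)=1$.
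\end{proof}

Let $\tau$ be the first time at which either the process has stopped or some particle has $|X_i|\geq2R$. Up to and including time $\tau$, all the particles are in $B$. Let $T=\lceil18nR^2\rceil=O(R^{d+2})$.

\begin{observation}\label{time}
$\Pr(\tau\geq T)\leq e^{-n}$.
\end{observation}
\begin{proof}
The function $F(x)=2-|x|^2/(9R^2)$ satisfies $1\leq F\leq2$ on $B$ and $\Delta F=-1/(9R^2)$. Hence $PF\leq\gamma F$ on $B$, where $\gamma=1-1/(18R^2)$. Each move involves at least two independent steps, so
\[
\gamma^{-2(t\wedge\tau)}\prod_iF(X_i(t\wedge\tau))
\]
is a supermartingale starting from $2^n$. Thus $\Pr(\tau\geq T)\leq2^n\gamma^{2T}\leq2^ne^{-2n}$.
\end{proof}

We next confine $w$ to a window of width $2U$, where
\[
U=(2A+5)r^2\log n.
\]
For the upper bound, let $f=e^{\theta w}$ and $\lambda(y)=e^{-|y|/R}$, and define
\[
Z=\sum_y\lambda(y)f(y),\qquad \cE=\sum_yf(y)q(y),
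\]
where
\[
q(y)=\nu(y)-\eta(y)+2\eps\lambda(y)-2\theta h(\eta(y)).
\]
Both sums converge absolutely, since $f$ is bounded. One can think of $\cE$ as a Coulomb energy for the charge $\eta-\nu$, weighted towards the places where $w$ is largest. The next two lemmas say that it controls $w$ and that it grows slowly. Their proofs are postponed to Section \ref{remaining}.

\begin{lemma}\label{coercive}
If all the particles are in $B$, then $\cE\geq\eps Z$, and $\lambda(y)f(y)\leq Cr^{-d}Z$ for every $y\in\Z^d$.
\end{lemma}

\begin{lemma}\label{drift}
For any move made from a configuration with $\max_i|X_i|<2R$,
\[
\E(\cE')\leq\big(1+CR^{-d-2}\big)\cE.
\]
\end{lemma}

\begin{observation}\label{upper}
With probability $1-O(n^{-A-1})$,
\begin{equation}\label{up}
w_t(y)\leq U\qquad\text{for all }y\in B
\end{equation}
holds at all times $t\leq\tau\wedge T$.
\end{observation}
\begin{proof}
By the two lemmas, $(1+CR^{-d-2})^{-t}\cE_{t\wedge\tau}$ is a nonnegative supermartingale, and $(1+CR^{-d-2})^T=O(1)$. Since $f\leq1$ at time $0$,
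\[
\cE_0\leq\sum_y\nu(y)+2\eps\sum_y\lambda(y)+4\theta=O(n).
\]
By the maximal inequality, with probability $1-O(n^{-A-1})$ we have $\cE_t\leq n^{A+2}$ for all $t\leq\tau\wedge T$. In that case, for $y\in B$,
\[
e^{\theta w_t(y)}\leq e^3Z_t\leq e^3\eps^{-1}\cE_t\leq n^{A+4}.\qedhere
\]
\end{proof}

The lower bound uses nothing about collisions.

\begin{observation}\label{lower}
With probability $1-O(n^{-A-1})$,
\begin{equation}\label{low}
w_t(y)\geq-U\qquad\text{for all }y\in B\text{ with }|y|\geq R_0
\end{equation}
holds at all times $t\leq\tau$.
\end{observation}
\begin{proof}
Fix such a $y$. Let $M=\max_{|z|\leq6R}K(z)$ and $g(x)=M-K(y-x)$. Then $\Delta g\leq0$ everywhere, and $0\leq g\leq CR$ on $B$. As $K$ is subharmonic, the maximum $M$ is attained at some $z$ with $|z|>6R-1$. So \eqref{asymp}, or the formula $K(z)=|z|$ when $d=1$, gives $g(0)\leq CR^{2-d}$. Thus $ng(0)\leq CR^2$.

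The product $\prod_i\big(1+\theta g(X_i(t\wedge\tau))\big)$ is a nonnegative supermartingale with initial value at most $e^{\theta ng(0)}$. Hence with probability at least $1-n^{-A-2}$, for all $t\leq\tau$,
\[
\sum_i\log\big(1+\theta g(X_i(t))\big)\leq\theta ng(0)+(A+2)\log n.
\]
Using $\log(1+s)\geq s/(1+s)$, we deduce that
\[
\sum_ig(X_i(t))\leq(1+C\theta R)\big(ng(0)+(A+2)r^2\log n\big).
\]
Now $\theta R=o(1)$ and $\theta R^3\leq r^2$, because $r\geq R^{4/5}$. Since $v(y)=0$,
\[
w_t(y)=ng(0)-\sum_ig(X_i(t))\geq-Cr^2-2(A+2)r^2\log n\geq-U.
\]
A union bound over $y$ finishes the proof.
\end{proof}

\bigskip

It remains to follow a single particle. Let $\sigma$ be the minimum of $\tau$, $T$, and the first time at which \eqref{up} or \eqref{low} fails. Both inequalities hold at time $0$, and a move changes $w$ by $O(1)$ at each site. So $e^{w_t/U}\leq3$ on $B$ for all $t\leq\sigma$.

Fix a particle, with position $X(t)$, and a unit vector $b\in\mathbb{R}^d$. Put $\kappa=(12U)^{-1/2}$ and
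\[
Y_t=e^{\kappa(b\cdot X(t)-R_0)}\left(4-e^{w_t(X(t))/U}\right).
\]
For $t\leq\sigma$, the second factor lies in $[1,4]$.

\begin{observation}\label{tagged}
For a move made at a time $t<\sigma$, we have $\E(Y')\leq Y+12$.
\end{observation}
\begin{proof}
Let $x$ be the position of our particle before the move. There are three cases.

\smallskip
\noindent\textbf{Case 1:} The particle does not take part in the move.\\
Observation \ref{onemove} gives $\E(w'(x))\geq w(x)$, so $\E(Y')\leq Y$ by Jensen's inequality.

\smallskip
\noindent\textbf{Case 2:} The particle moves, and $b\cdot x<R_0$.\\
Then $Y'\leq4e^\kappa\leq12$, while $Y\geq0$.

\smallskip
\noindent\textbf{Case 3:} The particle moves, and $b\cdot x\geq R_0$.\\
Then $|x|\geq R_0$, so $\nu(x)=0$ and $w(x)\geq-U$. Let $\xi$ be the particle's step. By \eqref{poisson} and Observation \ref{onemove},
\[
\E\big(w'(x+\xi)\big)=w(x)+\Delta w(x)+\E D(x+\xi)=w(x)+\eta(x)-1\geq w(x)+1.
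\]
As $b\cdot\xi$ has mean zero, Jensen's inequality gives
\[
\E\left(e^{\kappa b\cdot\xi+w'(x+\xi)/U}\right)\geq e^{(w(x)+1)/U}\geq e^{w(x)/U}+\frac1{3U}.
\]
Also $\E(e^{\kappa b\cdot\xi})\leq1+\kappa^2$. Therefore
\[
\E(Y')-Y\leq e^{\kappa(b\cdot x-R_0)}\left(4\kappa^2-\frac1{3U}\right)=0.\qedhere
\]
\end{proof}

Let $\ell=(A+6)\kappa^{-1}\log n$, which is $O(r(\log n)^{3/2})$. We stop $Y$ at time $\sigma$, or at the first time that $b\cdot X(t)\geq R_0+\ell$ if this is earlier. Since $Y_0\leq4$ and $\sigma\leq T=O(n^3)$, Observation \ref{tagged} and Markov's inequality give
\[
\Pr\big(b\cdot X(t)\geq R_0+\ell\text{ for some }t\leq\sigma\big)\leq(4+12T)e^{-\kappa\ell}=O(n^{-A-3}).
\]
Take a union bound over the $n$ particles and the $O(n)$ directions $b=z/|z|$ with $z\in B\setminus\{0\}$. With probability $1-O(n^{-A-1})$, all the particles stay within distance $R_0+\ell$ of the origin up to time $\sigma$.

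By Observations \ref{time}, \ref{upper} and \ref{lower}, we also have $\sigma=\tau<T$ with probability $1-O(n^{-A-1})$. Suppose that both events occur. As $R_0+\ell<2R$, the time $\tau$ must be the time at which the process stops. So there are fewer than $T=O(n^{1+2/d})$ moves in all, and no particle ever goes beyond $R_0+\ell=R+O(r(\log n)^{3/2})$. This proves Theorem \ref{main}.\qed

\section{Remaining proofs}\label{remaining}

We still owe the proofs of Observation \ref{local} and of Lemmas \ref{coercive} and \ref{drift}.

\begin{proof}[Proof of Observation \ref{local}]
Let $p=1/(2d)$ and
\[
\alpha=\frac{6d}{(8d+1)(2d-1)},\qquad\beta=(4d-3)\alpha,
\]
so that $p\beta=(2-3p)\alpha$. Note that $\alpha+\beta=12d/(8d+1)<\frac32$ and $p\alpha\leq\frac13$. Define
\[
h(0)=h(1)=0,\qquad h(2)=-\alpha,\qquad h(j)=\beta\quad\text{for }j\geq3.
\]

Consider a move at $x$. A neighbour of $x$ holding $j$ particles receives a $\mathrm{Bin}(a,p)$ number of new ones. Let $m_a(j)$ be the expected change in its contribution to $H$. If $j\geq2$ then $m_a(j)\geq0$, since $h$ is nondecreasing on $\{2,3,\dots\}$. The other values are
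\begin{align*}
m_2(0)&=-p^2\alpha,\\
m_2(1)&=-2p(1-p)\alpha+p^2\beta=-p^2\alpha,\\
m_3(0)&=-3p^2(1-p)\alpha+p^3\beta=-p^2\alpha,\\
m_3(1)&=-3p(1-p)^2\alpha+p^2(3-2p)\beta=p(3-7p+3p^2)\alpha>0,
\end{align*}
where the last inequality uses $p\leq\frac12$. So the $2d$ neighbours together contribute at least $-p\alpha$, and it suffices to show that
\[
L(a,k)=\binom a2+ak+h(k)-h(a+k)-p\alpha
\]
is at least $a\rho$. We have
\begin{align*}
L(2,0)&=1+(1-p)\alpha=1+\frac3{8d+1}=2\rho,\\
L(2,1)=L(3,0)&=3-\beta-p\alpha=3-\frac{3(4d-1)}{8d+1}=3\rho.
\end{align*}
In all other cases $\binom a2+ak\geq5$, so $L(a,k)\geq5-(\alpha+\beta)-p\alpha>3>a\rho$.
\end{proof}

\begin{remark}
In the stochastic sandpile only $a=2$ occurs, and we may instead take $\alpha=1/(2d-1)$, again with $\beta=(4d-3)\alpha$. Then $\alpha+\beta=2$ and the values $m_2(j)$ obey the same formulas. We get $L(2,0)=L(2,1)=1+\frac1{2d}$, and $L(2,k)\geq\frac52$ for $k\geq2$. So Observation \ref{local} holds with $\rho=\frac12+\frac1{4d}$, and the rest of the proof is unchanged.
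\end{remark}

\begin{proof}[Proof of Lemma \ref{coercive}]
Let $Q$ be a cube of side $s$ centred at the origin. For large $s$, \eqref{poisson} and summation by parts give
\begin{multline*}
\sum_yf(y)\big(\nu(y)-\eta(y)\big)=-\sum_{y\in Q}f(y)\Delta w(y)\\
=\frac1{2d}\sum_{\{y,z\}}\big(f(y)-f(z)\big)\big(w(y)-w(z)\big)+o(1)
\end{multline*}
as $s\to\infty$, where the last sum is over the edges inside $Q$. The $o(1)$ accounts for the $O(s^{d-1})$ edges leaving $Q$, on which $f$ is bounded and the differences of $w$ are of order at most $s^{-d}$. Every term of the last sum is nonnegative, because $f$ is an increasing function of $w$. So the left side is nonnegative.

Next, $h(\eta(y))$ vanishes outside $B$, while $\lambda\geq e^{-3}$ on $B$ and $\theta=o(\eps)$. Hence $2\theta|h(\eta(y))|\leq\eps\lambda(y)$ for all $y$. It follows that $\cE\geq\eps Z$.

For the second claim, let $s=\lceil r^2\rceil$. Since $\Delta w\geq-\nu\geq-1$, we have $w\leq P^sw+s$. Jensen's inequality then gives $f\leq e^2P^sf$. We use the standard Gaussian bound \cite{HS}
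\[
P^s(y,z)\leq Cs^{-d/2}\exp\left(-\frac{|y-z|^2}{Cs}\right).
\]
As $s\leq R^2$, it implies that $P^s(y,z)e^{|y-z|/R}\leq Cr^{-d}$. Finally $\lambda(y)\leq e^{|y-z|/R}\lambda(z)$, and so
\[
\lambda(y)f(y)\leq e^2\sum_zP^s(y,z)e^{|y-z|/R}\lambda(z)f(z)\leq Cr^{-d}Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{drift}]
Suppose that $a$ particles move from $x$, with steps $\xi_1,\dots,\xi_a$, and that $\eta(x)=a+k$. Let $D=w'-w$, so that $f'=fe^{\theta D}$. Let $N$ consist of $x$ and its neighbours. All our error terms will be bounded by a constant multiple of
\[
\Lambda=\theta^2\sum_y\lambda(y)f(y)(1+|y-x|)^{1-d}.
\]
In particular $\theta^2\sum_{y\in N}f(y)\leq C\Lambda$, since $N\subseteq B$. Write $\varphi(s)=e^s-1-s\geq0$, and split the change in $\cE$ as
\[
\cE'-\cE=S_1+S_2,\qquad S_1=\sum_y(f'-f)(y)\,q(y),\qquad S_2=\sum_yf'(y)\,(q'-q)(y).
\]

We begin with $S_1$. We have $f'-f=\theta Df+\varphi(\theta D)f$. By Observation \ref{onemove},
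\[
0\leq\varphi(\theta D(y))\leq C\theta^2(1+|y-x|)^{1-d}.
\]
Moreover $q\leq C\lambda$ everywhere, because $\eta\geq0$ and the bounded functions $\nu$ and $h(\eta(\cdot))$ vanish outside $B$. So the terms involving $\varphi$ contribute at most $C\Lambda$. Using $\E D=a\delta_x$ and $q(x)\leq\nu(x)-a-k+2\eps+4\theta$, we get
\begin{equation}\label{S1}
\E(S_1)\leq a\theta f(x)\big(\nu(x)-a-k+2\eps\big)+C\Lambda.
\end{equation}

We turn to $S_2$. Let $J(y)=\eta'(y)-\eta(y)$ and $I(y)=h(\eta'(y))-h(\eta(y))$. These functions are bounded by $4$ in absolute value and vanish outside $N$, and $q'-q=-J-2\theta I$. Since $f'=(1+\theta D+O(\theta^2))f$,
\[
S_2\leq-\sum_{y\in N}f(y)J(y)-\theta\sum_{y\in N}f(y)\big(D(y)J(y)+2I(y)\big)+C\Lambda.
\]
The first sum has mean $a\Delta f(x)$. In the second sum we replace $f(y)$ by $f(x)$, at a cost of at most $C_1\theta\sum_{y\sim x}|f(y)-f(x)|$ for some constant $C_1$. By Observation \ref{onemove},
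\[
\E\Big(\sum_yD(y)J(y)\Big)=\sum_{j=1}^a\E\big(D(x+\xi_j)-D(x)\big)=-a(a+1).
\]
Writing $\bar I=\E(H(\eta')-H(\eta))$, we obtain
\begin{equation}\label{S2a}
\E(S_2)\leq-a\Delta f(x)+\theta f(x)\big(a(a+1)-2\bar I\big)+C_1\theta\sum_{y\sim x}|f(y)-f(x)|+C\Lambda.
\end{equation}

The differences $f(y)-f(x)$ may be large, for example next to a tall pile of particles. They are paid for by the convexity of the exponential. Let $s_y=\theta(w(y)-w(x))$, so that $f(y)-f(x)=f(x)(e^{s_y}-1)$. Then by \eqref{poisson},
\begin{equation}\label{lapf}
\Delta f(x)=\theta f(x)\big(a+k-\nu(x)\big)+\frac{f(x)}{2d}\sum_{y\sim x}\varphi(s_y).
\end{equation}
For $|\delta|\leq\frac12$, the maximum of $\delta(e^s-1)-\varphi(s)$ over $s\in\mathbb{R}$ is $-\delta-\log(1-\delta)$, which is at most $\delta^2$. Taking $\delta=\pm2dC_1\theta$ gives
\[
C_1\theta|f(y)-f(x)|\leq\frac{f(x)}{2d}\varphi(s_y)+C\theta^2f(x).
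\]
Substituting this and \eqref{lapf} into \eqref{S2a}, and using $a\geq1$ and $\varphi\geq0$, we find that
\begin{equation}\label{S2}
\E(S_2)\leq\theta f(x)\Big(-a\big(a+k-\nu(x)\big)+a(a+1)-2\bar I\Big)+C\Lambda.
\end{equation}

Adding \eqref{S1} and \eqref{S2} gives
\[
\E(\cE')-\cE\leq2\theta f(x)\left(a\big(\nu(x)+\eps\big)-\binom a2-ak-\bar I\right)+C\Lambda.
\]
The first term on the right is at most $0$, by Observation \ref{local} and the bound $\nu+\eps\leq\rho$ in \eqref{ball}.

To bound $\Lambda$, we split its sum according to whether $|y-x|\leq r$, and apply both parts of Lemma \ref{coercive}:
\begin{multline*}
\Lambda\leq\theta^2\Big(Cr^{-d}Z\sum_{|z|\leq r}(1+|z|)^{1-d}+r^{1-d}Z\Big)\leq C\theta^2r^{1-d}Z\\
\leq\frac{C\theta^2r^{1-d}}{\eps}\,\cE=\frac{CR}{r^{d+4}}\,\cE=CR^{-d-2}\cE.
\end{multline*}
This completes the proof.
\end{proof}

\end{document}
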